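\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}
\title{Post-processed time-delay interferometry at the edge of the data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Post-processed time-delay interferometry (TDI) discards data next to every
gap, because its interpolation kernels need samples on both sides. We
determine how much of this loss is unavoidable. Let laser noise exceed
readout noise by a factor $e^{\Lambda}$ up to a frequency $f_0$, and let the
sampling rate be $f_s$. The optimal analysis of two streams offset by half a
sample then loses $(\Lambda/2\pi)\tan(\pi f_0/2f_s)$ samples of a
low-frequency signal. At smaller offsets the loss is less than one sample above
this value, and it stays finite without oversampling. The same leading
term governs the six-link array. We also construct recursive all-pass filters
for every offset. At LISA's 4~Hz rate, six first-order sections meet the
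picometer criterion and lose at most 2.6 samples, against ten for the
22-coefficient cosine-sum kernel.
\end{abstract}

\maketitle

\section{Introduction}

The three spacecraft of the Laser Interferometer Space Antenna (LISA) will
compare the phases of their lasers over arms $2.5\times10^9$~m long, in search
of gravitational waves between 0.1~mHz and 1~Hz. Laser frequency noise in
these measurements must be suppressed by eight to nine orders of magnitude.
Time-delay interferometry (TDI) does this by adding time-shifted copies of the
measurements~\cite{Tinto}. Shaddock, Ware, Spero and
Vallisneri~\cite{Shaddock} showed that the shifts can be applied on the ground
to regularly sampled data. With 10~Hz sampling, their 15-point Lagrange filter
has a fractional error below $10^{-8}$. It leaves seven unusable samples at
the edge of a record and runs at five times the Nyquist rate. They left open
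how far the rate could be lowered.

One way to reduce the loss is to shorten the kernel. At the present rate of
4~Hz, Staab {\it et al.}~\cite{Staab} replaced 42 Lagrange coefficients by a
cosine-sum kernel with 22, which loses ten samples. Centered interpolation
has a known limit. Huang and Zhang~\cite{Huang} proved that the best error
obtainable from $2n$ centered samples of a finite-energy signal, bandlimited
to $\omega_0$ radians per sample, is of order
$n^{-1/2}\tan^{2n+1/2}(\omega_0/4)$. To leading order an error $\varepsilon$
therefore costs
\begin{equation}
n\simeq\frac{\ln(1/\varepsilon)}{2\ln\cot(\omega_0/4)}
\label{eq:centered}
\end{equation}
samples, which diverges as the oversampling is removed. They also treat
one-sided recovery, but for noiseless samples.

A second way is to write the likelihood for the raw
measurements~\cite{Romano,Vallisneri}. Bayley, Woan and Burke~\cite{Bayley}
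recently combined this with Gaussian-process interpolation, which keeps every
sample and carries the interpolation error as a covariance. They obtain the
weights from an ill-conditioned linear system in 128-bit arithmetic and assess
the method by simulation. We know of no result that says how much signal such
a method can recover near an edge.

In this article we find the smallest loss that any analysis can achieve. In
place of Eq.~\eqref{eq:centered} it is, to leading order,
$(2\pi)^{-1}\tan(\omega_0/4)\ln(1/\varepsilon)$ samples at low frequency. This
is smaller by a factor of 8.6 at 4~Hz, and it has no divergence at the Nyquist
rate. We also give inexpensive filters that, at 4~Hz, come within about one
sample of it. They filter both of the streams being compared, so that neither
has to be interpolated by itself. The structure is that of classical
phase-splitting networks and all-pass sums~\cite{Darlington,Selesnick}, and is
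related to Thiran's fractional-delay filter~\cite{Thiran}. The coefficients
come from multipoint Pad\'e approximation~\cite{Gonchar}, for which error
bounds by Blaschke products are known~\cite{Beckermann}. For a single stream,
the connection between noise spectrum and delay is Bode's gain--phase
relation~\cite{Bode}. What we add is the limit for streams with a fractional
offset, and filters with proved bounds on both error and loss.

\section{Fractional-Delay Filtering at an Edge}

We measure time in samples and let the record occupy $n\ge0$. The other edge
follows by time reversal. The band edge is $\omega_0=2\pi f_0/f_s$, with
$f_0=1$~Hz in the examples. As in Ref.~\cite{Shaddock}, we assume that
aliasing is negligible and that the delays are known. Readout noise is white
and independent between streams.

\subsection{Filter pairs and edge loss}

In a Michelson combination only the two most delayed terms reach the start of
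the record (Sec.~\ref{sec:varying}). The basic problem is thus to cancel a
noise $p(t)$ between two streams
\begin{equation}
s_1(n)=p(n-D/2)+\nu_1(n),\qquad s_2(n)=p(n+D/2)+\nu_2(n),
\label{eq:model}
\end{equation}
where $\nu_1,\nu_2$ are readout noises of unit variance. After pairing nearest
samples we may take $0<D\le\frac12$. Write $\mathbf s_n=(s_1(n),s_2(n))^T$ and
\begin{equation}
\zeta=\omega+iy,\qquad z=e^{i\zeta},\qquad
\mathbf m_\pm(\zeta)=\frac1{\sqrt2}
\begin{pmatrix}e^{-iD\zeta/2}\\ \pm e^{iD\zeta/2}\end{pmatrix}.
\end{equation}
A laser tone is proportional to $\mathbf m_+z^n$. A signal that enters the
streams with opposite signs is proportional to $\mathbf m_-z^n$.

A filter $W(z)=\sum_{k\ge0}W_kz^k$, with two columns and real coefficients,
produces the outputs $\sum_kW_k\mathbf s_{n+k}$. These use only recorded
samples for every $n\ge0$. The damped signal $\mathbf m_-z^n$, $y>0$, has
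energy $\cosh(Dy)/(1-e^{-2y})$ at the input and
$\|W\mathbf m_-\|^2/(1-e^{-2y})$ at the output. For a filter of unit gain, the
difference tends as $y\to0$ to
\begin{equation}
\ell(\omega)=-\partial_y\ln\|W\mathbf m_-\|\,\big|_{y=0}.
\label{eq:loss}
\end{equation}
The undamped signal has unit energy per sample, so $\ell$ counts the samples
lost. We call it the edge loss.

The simplest case is a pair of scalar filters, $W=(A,-B)/\sqrt2$. Its laser
noise error is
\begin{equation}
\varepsilon(\omega)=|A(z)-z^DB(z)|,\qquad z=e^{i\omega}.
\end{equation}
For $B=z^k$ this is the interpolation error of Ref.~\cite{Shaddock}. A
centered kernel $A$ then gives $\ell\simeq k+D/2$, with $k=7$ for 15
coefficients and $k=10$ for 22. If $|A|=|B|=1$ on the unit circle, the readout
noise at the output is exactly white, with unit variance. The Cauchy--Riemann
equations then give $\ell=(\tau_A+\tau_B)/2$, where
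$\tau_A=\partial_\omega\arg A$ and $\tau_B=\partial_\omega\arg B$ are the
group delays.

\subsection{All-pass pairs}
\label{sec:allpass}

Let $\omega_0<\pi$, fix an order $N$, and put $\Delta=\ln\sec(\omega_0/2)$.
Choose frequencies $\omega_j\in(0,\omega_0)$ by
\begin{equation}
\ln\sec\frac{\omega_j}2=\Delta\sin^2\frac{(2j-1)\pi}{4N},\qquad j=1,\dots,N,
\label{eq:nodes}
\end{equation}
and let $\Pi(z)=(z-1)\prod_j(z^2-2z\cos\omega_j+1)$. Let $b_1<\dots<b_N$ be
the zeros of the $N$th orthogonal polynomial for the weight $x^D/|\Pi(-x)|$ on
$(0,\infty)$, and set $a_j=1/b_{N+1-j}$. The filters are
\begin{equation}
A(z)=\prod_{a_j<1}\frac{z+a_j}{1+a_jz},\qquad
B(z)=\prod_{b_j<1}\frac{z+b_j}{1+b_jz}.
\label{eq:AB}
\end{equation}
Together they have $N$ stable sections. A section with coefficient $a$ maps
$s$ to $s'$ by $s'_n=s_{n+1}+a(s_n-s'_{n+1})$. It runs toward the edge and
costs one multiplication per sample.

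\medskip\noindent{\bf Result 1.} {\it For every $0<D\le\frac12$,
\begin{equation}
\varepsilon(\omega)\le8\tan\frac{|\omega|}4\left(\frac\Delta8\right)^N
\qquad(|\omega|\le\omega_0).
\label{eq:error}
\end{equation}
With $c_k=\cos[k\pi/(2N+1)]$, the group delays obey
\begin{equation}
\tau_B\le\tau_A\le\sum_{k\le N,\ k\ {\rm odd}}
\frac{c_k}{\cos^2(\omega/2)+c_k^2\sin^2(\omega/2)}
\qquad(|\omega|\le\pi/2).
\label{eq:delay}
\end{equation}
In particular $\ell(0)\le1/\{2\sin[\pi/(2N+1)]\}$.}
\medskip

We first show that $A/B$ equals $z^D$ at the $2N+1$ zeros $z_i$ of $\Pi$. Let
$Q$ be a polynomial of degree at most $N$. The values $z_i^DQ(z_i)$ are those
of a polynomial $P$ of degree at most $N$ if and only if
$\sum_iz_i^{k+D}Q(z_i)/\Pi'(z_i)=0$ for $0\le k<N$. Write each sum as a
contour integral and collapse the contour onto the negative axis. The
conditions become
\begin{equation}
\int_0^\infty\frac{x^{k+D}Q(-x)}{|\Pi(-x)|}\,dx=0,\qquad0\le k<N.
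\end{equation}
Hence the zeros of $Q$ are $-b_j(D)$. Since $z^{-D}P=Q$ at the $z_i$, the same
argument shows that the zeros of $P$ are $-b_j(-D)$. The substitution
$x\to1/x$ gives $b_j(-D)=1/b_{N+1-j}(D)=a_j(D)$. The interpolant $r=P/Q$
has $r(1)=1$, so it equals $\prod_j(z+a_j)/(1+a_jz)$. This is $A/B$, because a
factor with $a_j>1$ is the inverse of a section of $B$.

For $D=\frac12$ the interpolant is explicit. With $w=\sqrt z$ and
$w_i=\sqrt{z_i}$,
\begin{equation}
r=w\,\frac{1+\beta(w)}{1-\beta(w)},\qquad
\beta(w)=\prod_i\frac{w_i-w}{w_i+w}.
\end{equation}
Indeed this function is even in $w$, has degree $N$ in $z$, and equals $w$ at
the nodes. On the negative $z$ axis put $w=i\tan(\psi/2)$. There
$\beta=e^{-i\theta}$, where $\theta$ increases from $0$ to $(2N+1)\pi$, and
for $\psi<\pi/2$
\begin{equation}
\theta=\psi+2\sum_j\arctan\!\left(\cos\frac{\omega_j}2\tan\psi\right)
\le(2N+1)\psi .
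\label{eq:theta}
\end{equation}
The zero $-a_j(\frac12)$ lies at $\theta=(2j-1)\pi$ and the pole
$-b_j(\frac12)$ at $\theta=2j\pi$.

To pass to other $D$ we use Markov's theorem: the zeros of an orthogonal
polynomial increase with a parameter if the logarithmic derivative of the
weight with respect to that parameter increases with $x$
(Ref.~\cite{Szego}, Theorem 6.12.1). Here that derivative is $\ln x$, so
\begin{equation}
a_j(\tfrac12)\le a_j(D)<b_j(D)\le b_j(\tfrac12)<a_{j+1}(\tfrac12).
\label{eq:interlace}
\end{equation}
A section with coefficient $a$ has group delay
$\kappa/[\cos^2(\omega/2)+\kappa^2\sin^2(\omega/2)]$, where
$\kappa=(1-a)/(1+a)$. For $|\omega|\le\pi/2$ this increases with
$\kappa\in(0,1)$. If $a=\tan^2(\psi/2)$ then $\kappa=\cos\psi$, so
Eqs.~\eqref{eq:theta} and \eqref{eq:interlace} give $\kappa\le c_{2j-1}$ for
each $a_j<1$. Together with $a_j<b_j$ this proves Eq.~\eqref{eq:delay}.
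Summing the cosines gives the bound on $\ell(0)$.

It remains to bound the error. For $\mathrm{Im}\,z>0$, $\arg r$ is the angle
subtended at $z$ by the disjoint intervals $[-b_j,-a_j]$, so
$0<\arg r<\arg z$. Thus $g_1=r/w$ and $g_2=z^D/w$ both have positive real part
for $\mathrm{Re}\,w>0$. The functions $h_k=(g_k-1)/(g_k+1)$ are bounded by one
and agree at the $w_i$. By the Schwarz lemma, $|h_1-h_2|\le2|\beta|$. On the
unit circle $|g_k|=1$, and therefore
\begin{equation}
\varepsilon=\tfrac12|h_1-h_2|\,|g_1+1|\,|g_2+1|\le4|\beta|
=4\tan\frac{|\omega|}4\prod_j\left|\tanh\frac{\lambda-\lambda_j}2\right| ,
\end{equation}
where $\lambda=\ln\sec(\omega/2)$ and $\lambda_j=\ln\sec(\omega_j/2)$. By
Eq.~\eqref{eq:nodes} the $\lambda_j$ are the Chebyshev points of $[0,\Delta]$,
so $\prod_j|\lambda-\lambda_j|\le2(\Delta/4)^N$ in the band. The inequality
$|\tanh x|\le|x|$ now gives Eq.~\eqref{eq:error}.

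\subsection{Whitening filter}
\label{sec:white}

We now allow any analysis. Let the noises be Gaussian, and let the ratio of
the laser and readout power spectra be any bounded even function $K(\omega)$
on $(-\pi,\pi)$. The spectral matrix of the data is
$S=1+2K\mathbf m_+\mathbf m_+^\dagger$. Define $\Lambda(\omega)$ by
$e^{2\Lambda}=\det S=1+2K$.

By the Wiener--Masani theorem~\cite{Wiener} there is a $2\times2$ filter $W$,
with $W$ and $W^{-1}$ bounded and analytic for $|z|<1$, such that
$W^\dagger W=S^{-1}$ almost everywhere on the circle. It is unique if $W(0)$
is positive definite. Its coefficients are then real, because
$S(-\omega)=\overline{S(\omega)}$. This filter maps the record invertibly to
white noise on $n\ge0$. The output energy of a signal is therefore its squared
matched-filter signal-to-noise ratio, and Eq.~\eqref{eq:loss} is the loss of
the optimal analysis. The bounds below hold for both the upper and the lower
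limit in that derivative.

\medskip\noindent{\bf Result 2.} {\it For $|\omega|<\pi$ put
$c=\cos(\omega/2)$ and
\begin{equation}
\ell_0(\omega)=\frac1{16\pi}\int_{-\pi}^{\pi}
\frac{\Lambda(\omega')\,d\omega'}{\cos^2[(\omega-\omega')/4]}.
\label{eq:l0}
\end{equation}
The optimal edge loss equals $\ell_0$ when $D=\frac12$. For all
$0<D\le\frac12$,
\begin{equation}
-\frac{2.72+\ln\cot(\pi D/2)-3\ln c}{2\pi c}\le\ell-\ell_0\le
\frac{4.64-3\ln c}{2\pi c}.
\label{eq:main}
\end{equation}}
\medskip

At low frequency the upper bound is $\ell_0+0.74$, whatever the noise level.
If $\Lambda$ is constant for $|\omega|<\omega_0\le\pi$ and zero elsewhere,
then
\begin{equation}
\ell_0(\omega)=\frac{\Lambda}{2\pi}\,
\frac{\sin(\omega_0/2)}{\cos(\omega/2)+\cos(\omega_0/2)},\qquad
\ell_0(0)=\frac\Lambda{2\pi}\tan\frac{\omega_0}4 .
\label{eq:flat}
\end{equation}

To derive the result, let $U$ be the bounded harmonic function on $y>0$ whose
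boundary values have period $4\pi$, and equal $\Lambda(\omega)$ for
$|\omega|<\pi$ and zero for $\pi<|\omega|<2\pi$. Put
$V(\zeta)=U(\zeta+2\pi)$ and $\Phi=\det W$. Since $|\Phi|=e^{-\Lambda}$ on the
circle, $U+V=-\ln|\Phi|$. Since $\Lambda$ is even, $U=V$ on the lines
$\omega=\pm\pi$. Summing the Poisson kernel with
$\sum_k(x+2\pi+4\pi k)^{-2}=\frac1{16}\sec^2(x/4)$ gives
$\partial_yV=\ell_0$ on the segment $(-\pi,\pi)$.

For $D=\frac12$ the streams interleave into one uniformly sampled series. Its
scalar whitening filter has modulus $e^{-U}$. The signal alternates in sign,
which shifts $\zeta$ by $2\pi$, so its energy is multiplied by exactly
$e^{-2V}$. Hence $\ell=\ell_0$.

For general $D$ we work in the half-strip
$\Omega=\{|\omega|<\pi,\ y>0\}$, with base $y=0$ and walls $\omega=\pm\pi$.
Let $\mathbf f_\pm=W\mathbf m_\pm$. On the base,
$\|\mathbf f_+\|=e^{-\Lambda}$ and $\|\mathbf f_-\|=1$. The functions
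\begin{equation}
\alpha_+=\ln\|\mathbf f_+\|+U,\qquad\alpha_-=\ln\|\mathbf f_-\|+V
\end{equation}
are subharmonic, vanish on the base, and grow at most linearly in $y$. Because
$\det[\mathbf m_+,\mathbf m_-]=-1$, we have
$\|\mathbf f_+\|\|\mathbf f_-\|\ge|\Phi|$, that is, $\alpha_++\alpha_-\ge0$.
Consequently
\begin{equation}
-\partial_y\alpha_-=\ell-\ell_0\le\partial_y\alpha_+ ,
\label{eq:sandwich}
\end{equation}
and it suffices to bound both $\alpha_\pm$ from above.

On both walls $\alpha_\pm=\frac12\ln R_\pm(y)$, where
$R_\pm=\|\mathbf f_\pm\|^2/\Phi$ and $\Phi>0$. The map $\sin(\zeta/2)$ takes
$\Omega$ onto a half-plane. Poisson's formula then gives, at the point
$\omega$ of the base,
\begin{equation}
\partial_y\alpha_\pm\le\frac1{2\pi c}\int_0^\infty\mu\ln R_\pm\,dy,\qquad
\mu(y)=-\frac{d}{dy}\,\frac{c^2t}{t^2-\sigma^2},
\label{eq:poisson}
\end{equation}
where $t=\cosh(y/2)$ and $\sigma=\sin(\omega/2)$. The function $\mu$ is a
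probability density. Its mean is at most $\pi$, since
$c^2t/(t^2-\sigma^2)\le1/t$. With $x=e^{-y}$ we have
$t^2-\sigma^2=|1+xe^{i\omega}|^2/4x$ and
$(t^2+\sigma^2)/(t^2-\sigma^2)\le(1+\sigma^2)/c^2$, so
\begin{equation}
e^{y/2}\mu\le(1+\sigma^2)\frac{1-x}{|1+xe^{i\omega}|^2}\le c^{-3}.
\end{equation}
The last step uses $|1+xe^{i\omega}|\ge\max(1-x,c)$. For any $a\ge\frac12$,
Jensen's inequality now yields
\begin{equation}
\int_0^\infty\mu\ln R_\pm\,dy\le\ln\int_0^\infty R_\pm e^{-ay}dy
+(a-\tfrac12)\pi-3\ln c .
\label{eq:jensen}
\end{equation}

The remaining integrals can be bounded independently of $\Lambda$, because $W$
is real on the walls. Consider the analytic functions
$q_\pm=\mathbf f_+^T\mathbf f_\pm/\Phi$, formed without complex conjugation.
They satisfy $|q_\pm|\le1$ on the base, $|q_\pm|=O(e^{Dy})$, and
$q_\pm(-\bar\zeta)=\overline{q_\pm(\zeta)}$. On the wall $\omega=\pi$ the
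matrix $\Gamma=W^TW/\Phi$ is real and positive semidefinite. Put
$\xi=\frac12(e^{Dy}\Gamma_{11}+e^{-Dy}\Gamma_{22})$ and $\gamma=\Gamma_{12}$,
so that $|\gamma|\le\xi$. Expanding the definitions gives
\begin{equation}
R_\pm=\xi\pm\gamma\cos\pi D,\qquad
\mathrm{Im}\,q_-=-\xi\sin\pi D,\qquad
\mathrm{Re}\,q_+=\xi\cos\pi D+\gamma .
\end{equation}
For an analytic function $g$ that decays exponentially in $\Omega$ and has the
symmetry of $q_\pm$, Cauchy's theorem reads
$\int_{-\pi}^\pi g\,d\omega=2\int_0^\infty\mathrm{Im}\,g(\pi+iy)\,dy$. The
choices $g=q_-e^{i\zeta}$ and $g=q_+e^{3i\zeta/2}$ give
\begin{equation}
\sin\pi D\int_0^\infty\xi e^{-y}dy\le\pi,\qquad
\left|\int_0^\infty e^{-3y/2}\,\mathrm{Re}\,q_+\,dy\right|\le\pi .
\end{equation}
Now $R_-\le(1+\cos\pi D)\xi$ and
$R_+=\cos\pi D\,\mathrm{Re}\,q_++\xi\sin^2\pi D$. Therefore
\begin{equation}
\int_0^\infty R_-e^{-y}dy\le\pi\cot\frac{\pi D}2,\qquad
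\int_0^\infty R_+e^{-3y/2}dy\le\pi(\cos\pi D+\sin\pi D)\le\sqrt2\,\pi .
\end{equation}
Insert these in Eq.~\eqref{eq:jensen} with $a=1$ and $a=\frac32$. Since
$\ln\pi+\pi/2<2.72$ and $\ln(\sqrt2\,\pi)+\pi<4.64$,
Eqs.~\eqref{eq:sandwich} and \eqref{eq:poisson} give Eq.~\eqref{eq:main}.

The lower bound also constrains filter pairs directly. Its proof used only
that $W$ has real coefficients, with $\|\mathbf f_+\|\le e^{-\Lambda}$ and
$\|\mathbf f_-\|\le1$ on the base, if $\Phi$ is taken to be the minimum-phase
function of modulus $e^{-\Lambda}$. It therefore holds at $\omega=0$ for every
pair with $A(1)=B(1)=1$ that does not amplify readout noise,
$|A|^2+|B|^2\le2$. If the error is at most $\varepsilon$ in the band, one sets
$\Lambda=\ln(2/\varepsilon)$ in Eq.~\eqref{eq:flat}.

\subsection{Six links}
\label{sec:six}

The same leading term applies to the whole array. Let $k$ independent lasers
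enter $2k$ streams through a $2k\times k$ matrix $M(\zeta)$, whose entries are
finite real combinations of constant delays. Take
$S=1+e^{2\Lambda}MM^\dagger$ for $|\omega|<\omega_0\le\pi$, and $S=1$
elsewhere. Assume that
\begin{equation}
\det[M(\zeta),M(\zeta+2\pi)]\not\equiv0 .
\label{eq:generic}
\end{equation}

\medskip\noindent{\bf Result 3.} {\it Let $|\omega|<\omega_0$, let $M(\omega)$
have rank $k$, and let $\mathbf e$ be a unit vector with
$M(\omega)^\dagger\mathbf e=0$. As $\Lambda\to\infty$, the optimal edge loss
for the signal $\mathbf ez^n$ is $\ell_0(\omega)+o(\Lambda)$, with $\ell_0$
given by Eq.~\eqref{eq:flat}.}
\medskip

Multiplying $M$ by a common delay, we may assume that it is bounded for $y>0$.
Let $W$ be the real whitening filter, and let $C$ denote constants independent
of $\Lambda$. Then $\|W\|\le1$, $\|W^{-1}\|\le Ce^\Lambda$ and
$|\det W|\ge C^{-1}e^{-k(U+V)}$. In the band, $\|WM\|\le e^{-\Lambda}$.

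We use the compactness theorem for subharmonic functions
(Ref.~\cite{Hormander}, Theorem 4.1.9). A sequence that is bounded above, and
does not tend to $-\infty$, has a subsequence converging locally in $L^1$ to a
subharmonic function. Continuous upper bounds on the limit hold for this
subsequence up to $o(1)$, uniformly on compact sets. Let $u$ and $v$ be such
limits of $\Lambda^{-1}\ln\|WM\|$ and $\Lambda^{-1}\ln\|W\|$. By
Eq.~\eqref{eq:generic},
\begin{equation}
v(\zeta)=\max\{u(\zeta),u(\zeta-2\pi)\}
\end{equation}
almost everywhere, hence everywhere. Also $u(-\bar\zeta)=u(\zeta)$. It follows
that $u\le v\le0$, with $u=v$ on the walls of $\Omega$.

Define $G=u$ for $|\omega|\le\pi$ and $G=v$ for $\pi\le\omega\le3\pi$, and
extend it with period $4\pi$. Near each wall $G$ majorizes a translate of $u$
and equals it on the wall, so $G$ is subharmonic. Its boundary values are at
most $-1$ on the band and its translates by $4\pi$, and at most zero
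elsewhere. The maximum principle gives $G\le-U/\Lambda$. Since the subsequence
was arbitrary,
\begin{equation}
\ln\|WM\|+U\le o(\Lambda),\qquad\ln\|W\|+V\le o(\Lambda)
\label{eq:glue}
\end{equation}
uniformly on compact subsets of $\Omega$.

Near $\omega$, Gram--Schmidt orthogonalization gives an analytic matrix
$[E,E_\perp]$ that is unitary for real $\zeta$, with $E$ spanning the range of
$M$. Writing vol for the $k$-volume spanned by the columns, set
\begin{equation}
\phi_1=\ln\|WE_\perp\|+V,\qquad
\phi_2=\ln\mathrm{vol}(WE)-\ln|\det(W[E,E_\perp])|-kV .
\end{equation}
Both functions are subharmonic in a small half-disk centered at $\omega$. Both
vanish on its diameter, where $WE_\perp$ is an isometry orthogonal to $WE$.
They are at most $C\Lambda$ throughout. By Eq.~\eqref{eq:glue} and the bound
on $\det W$, they are at most $o(\Lambda)$ on compact parts of the open
semicircle. Poisson's formula gives $\phi_{1,2}(\omega+iy)\le o(\Lambda)\,y$
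for small $y$. For any unit vector $\mathbf a$, Hadamard's inequality gives
\begin{equation}
-\phi_2-(k-1)\phi_1\le\ln\|WE_\perp\mathbf a\|+V\le\phi_1 .
\end{equation}
Finally $\mathbf e=E_\perp(\omega)\mathbf a$ for some $\mathbf a$, and
$\|W[E_\perp(\zeta)-E_\perp(\omega)]\|\le Cy$. Thus
$-\partial_y\ln\|W\mathbf e\|=\partial_yV+o(\Lambda)$, as claimed.

Condition~\eqref{eq:generic} holds generically for LISA. Row $ij$ of $M$
represents $e^{-iL_{ij}\zeta}p_j-p_i$, where $L_{ij}$ is a light travel time.
Subtract $M(\zeta)$ from the last three columns of the determinant and expand
along them. Exactly two terms contain only three delay factors. They belong to
the two orientations of the triangle, with coefficients
$\pm\prod(e^{-2\pi iL_{ij}}-1)$. All other terms contain at least four delay
factors. It therefore suffices that no $L_{ij}$ be an integer, that
$\max L_{ij}<\frac43\min L_{ij}$, and that the two loop times differ, as they
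do in a rotating constellation.

\subsection{Varying delays}
\label{sec:varying}

We now apply the all-pass pair to a TDI combination
$X(t)=\sum_js_j(t-d_j(t))$ with flexing arms, for $\omega_0\le\pi/2$. Signs
are absorbed in the $s_j$, and a stream may appear more than once. In the
Michelson combinations of the first and second generation, two terms have
nearly the largest delay. The others are at least one light travel time
further inside the record, which is about 33 samples at 4~Hz.

Label these two terms 1 and 2. Choose output times $t_n$ with
$t_n-d_1(t_n)=n$. After an integer shift of $s_2$,
\begin{equation}
t_n-d_2(t_n)=n+D+\delta_n,\qquad|D|\le\tfrac12,\qquad|\delta_n|\le\rho n,
\end{equation}
where $\rho\ll1$ bounds the drift rate. Let $Y_n$ be the sum of the other
terms, obtained by ordinary centered interpolation, and let
$C_n=s_2(n+D+\delta_n)-s_2(n+D)$. For $D>0$ we compute
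\begin{equation}
B[s_1+Y+C]+A[s_2].
\label{eq:recipe}
\end{equation}
This is the sequence $X(t_n)$ filtered by $B$, up to the
error~\eqref{eq:error} and the errors in $Y$ and $C$. For $D<0$ we use the
pair for $|D|$ and exchange $A$ and $B$. For $D=0$ no pair is needed. The
common filter acts on the completed combination, so it does not have to
commute with the delays. The loss is at most $\tau_A$.

The correction $C_n$ can be interpolated in the ordinary way for $n\ge20$, and
$C_0=0$. For $0<n<20$ we need a one-sided formula. Let $F$ be the
minimum-phase filter with modulus $\eta\le0.04$ for $|\omega|<\pi/2$ and
$1/\eta$ elsewhere. By Poisson's formula $F\ge1$ on $[-1,0]$. For $t>0$ define
\begin{equation}
H_t(z)=z^t+\frac{\sin\pi t}{\pi}F(z)\int_0^1\frac{x^t\,dx}{F(-x)(x+z)} .
\end{equation}
The jumps of the two terms across $(-1,0)$ cancel. Thus $H_t$ is analytic in
the disk, with square-integrable boundary values, and uses only recorded
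samples. We estimate $C_n$ with the filter $H_{n+D+\delta_n}-H_{n+D}$.

We have $|\partial_t(x^t\sin\pi t)|\le x^t(\pi+|\ln x|)$, and $|x+z|\ge1$ in
the band. Hence $|\partial_t(H_t-z^t)|\le1.32\,\eta/(t+1)$ there, and the
fractional error in $C_n$ is at most $1.32\,\rho\eta$. The rms value of
$1/(x+z)$ on the circle is $(1-x^2)^{-1/2}$. The rms gain of $\partial_tH_t$
is therefore at most $\pi/\sqrt3+1.92/\eta\le2/\eta$, and the readout noise in
$C_n$ is at most $2\rho n/\eta$.

An all-pass filter has an impulse response of unit norm. By the
Cauchy--Schwarz inequality, the 19 corrections add to any output a fractional
error below $5.8\,\rho\eta$ and an rms noise below $100\,\rho/\eta$. Take
$\rho=10^{-7}$, the rate used in Ref.~\cite{Staab}, and
$\eta=3\times10^{-4}$. The bounds are then $1.8\times10^{-10}$, and $0.034$ of
the readout noise of one sample. This drift does not increase the edge loss of
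the filters.

\section{Implications for LISA}

Consider the Michelson combination for phase-locked lasers, with round-trip
times $T_1$ and $T_2$:
\begin{equation}
X(t)=s_1(t)-s_2(t)-s_1(t-T_2)+s_2(t-T_1).
\end{equation}
The first two terms share a clock and need no interpolation at the end of a
record. The last two set the loss at its start, beyond the round trip that $X$
needs in any case. They are treated by Eq.~\eqref{eq:recipe}. The output is
$X$ passed through a known all-pass filter. Its amplitude spectrum is
unchanged, and the same filter is applied to the signal templates.
Table~\ref{tab:loss} evaluates the formulas above.

\begin{table}[h]
\caption{Edge loss in samples at low frequency, for two streams and a 1~Hz
band. The third column is the leading-order estimate~\eqref{eq:centered}. The
all-pass entries follow from Result~1 and hold for every offset. The last
column is Eq.~\eqref{eq:flat} with $K=\varepsilon^{-2}$. The worst case of the
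optimal loss over $D$ lies between $\ell_0$ and $\ell_0+0.74$.}
\label{tab:loss}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$f_s$ (Hz)&$\varepsilon$&Centered kernel&Sections $N$&All-pass pair&$\ell_0$\\
\hline
10&$10^{-8}$&5&4&$\le1.47$&0.47\\
4&$10^{-9}$&12&7&$\le2.41$&1.39\\
2.1&$10^{-9}$&138&21&$\le6.86$&3.11\\
2&$10^{-9}$&--&--&--&3.35\\
\end{tabular}
\end{ruledtabular}
\end{table}

In the setting of Ref.~\cite{Shaddock}, four sections give an error below
$2\times10^{-9}$. The loss falls from 0.7~s to less than 0.15~s. At 4~Hz,
seven sections give an error below $9.5\times10^{-10}$ and lose fewer than
three samples anywhere in the band.

The criterion of Ref.~\cite{Staab} compares laser noise of
$30~\mathrm{Hz}/\sqrt{\mathrm{Hz}}$ with $1~\mathrm{pm}/\sqrt{\mathrm{Hz}}$ in
a single link. At a wavelength of 1064~nm it is met if
$\varepsilon\le1.9\times10^{-7}(f/1~\mathrm{Hz})$. For $N=6$,
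Eq.~\eqref{eq:error} gives
$\varepsilon\le2.2\times10^{-8}(f/1~\mathrm{Hz})$. By Eq.~\eqref{eq:delay} the
loss is at most 2.1 samples at low frequency and 2.6 samples at 1~Hz, against
ten for the cosine-sum kernel. The pair uses six multiplications per sample.
Likelihood methods such as that of Ref.~\cite{Bayley} can recover only about
one sample more at low frequency, since at a half-sample offset they are
subject to the limit $\ell_0$.

The last row of the table bears on the minimum sampling rate. Even when laser
noise fills the whole Nyquist band, the optimal loss for two streams is below
4.1 samples at low frequency. This is about 2~s at a rate of 2~Hz, less than
the 2.5~s that the cosine-sum kernel loses at twice that rate. Cancellation of
laser noise across a fractional delay thus requires no oversampling. The
margin needed in practice is set by the anti-aliasing filter.

These results have limits. The explicit constants apply to the two-stream
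problem. For the full array we have proved only the leading term. Its
remainder includes the loss due to light travel times, which is the larger
part at LISA's noise level. Near 2~Hz the interior terms of $X$ can no longer
be handled by short centered kernels, and all streams must be whitened
together. Aliased laser noise and colored test-mass noise have edge effects of
their own, which we have not treated. Finally, we have taken the record to be
semi-infinite, so in practice the recursions must be started well inside it.
All numbers above follow from the formulas, and we have not run simulations.

\end{document}
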